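\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\dd}{\,d}
\newcommand{\Rad}{\mathcal R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\title[Cubature of Fisher order]{Cubature on high-dimensional spheres:\\
Fisher order with vanishing negative mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65D32; Secondary 05B15, 05B30, 41A55}
\keywords{cubature, spherical design, Fisher bound, orthogonal array}
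\begin{document}
\begin{abstract}
A cubature formula of degree $2k+1$ on $S^{n-1}$ has at least
$\binom{n+k-1}{k}$ nodes. We prove that, for every fixed $k$, this order is
attained by exact formulas which are asymptotically positive and have
asymptotically equal weights. For $n\ge11k^6$, an equal-weight set of at most
$2(2n)^k$ points becomes exact after a correction with $O_k(n^{k-1})$ nodes and
total absolute weight at most $19k^6/n$. For every $0<\nu\le1$, we also obtain
exact formulas with $O_k(n^k/\nu)$ nodes and total negative weight at most
$\nu$. A lower bound limits further improvement by the same type of
construction. Whether the Fisher order is attained with no negative weights is
not decided.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:intro}
Let $n\ge2$, and give $\Sph\subset\R^n$ its rotation-invariant probability
measure $\sigma$. A cubature formula of degree $t$ is a measure
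$\mu=\sum_{i=1}^Nw_i\delta_{x_i}$, with distinct nodes $x_i\in\Sph$ and real
weights, such that
\begin{equation}\label{eq:cubature}
 \int f\dd\mu=\int f\dd\sigma\qquad(\deg f\le t).
\end{equation}
Its \emph{negative mass} is $\nu(\mu)=\sum_i\max(-w_i,0)$. The total variation
$\norm\mu=1+2\nu(\mu)$ is the factor by which the formula can amplify errors in
the function values. Positive formulas have $\nu(\mu)=0$, and spherical
designs~\cite{DGS} are the formulas with equal weights. Let $N_t(n;\nu)$ be the
least number of nodes in a formula of degree $t$ with negative mass at most
$\nu$.

If $t\ge2k$, no nonzero form $p$ of degree $k$ vanishes at all nodes, because
$p^2$ has positive integral. Hence every formula of degree $2k$ or $2k+1$
satisfies the Fisher bound
\begin{equation}\label{eq:fisher}
 N\ge\binom{n+k-1}{k}\ge\frac{n^k}{k!}.
\end{equation}
Sharper forms are given in~\cite{DGS,Moller}. A basic problem is to decide how
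far the minimum lies above this bound. On $S^2$, Cheng and Yu~\cite{ChengYu}
prove a gap above the sharp odd-degree Fisher value, and conjecture that the
minimum for positive weights, divided by $t^2$, converges. We consider the
other asymptotic regime, in which the dimension is large compared with the
degree. There the question concerns the exponent of $n$: a count of parameters
suggests about $n^{2k-1}$ nodes, whereas \eqref{eq:fisher} requires only order
$n^k$. For positive weights this is the problem of embedding $\ell_2^n$
isometrically in $\ell_{2k}^N$; see~\cite{Reznick,LyubichVaserstein}.

With unrestricted real weights, the order $n^k$ is attainable. For symmetric
product measures this follows from sparse
grids~\cite{Smolyak,NovakRitter,HinrichsNovak}. Dillon~\cite{Dillon} proved it
for the sphere, and also constructed positive formulas with $O_t(n^{t-1})$
nodes. Sparse nodes, however, cannot give small negative mass. If every node
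has at most $s$ nonzero coordinates, then $1/s\le\sum_ix_i^4\le1$ at the nodes,
while the spherical mean is $3/(n+2)$. For $t\ge4$ this forces
$\nu(\mu)\ge1/s-3/(n+2)$.

Victoir~\cite{Victoir} and Kuperberg~\cite{Kuperberg} used orthogonal arrays
and BCH codes to thin product formulas while keeping their weights positive. In
this way Kuperberg attained the order $n^k$ for the cube in every degree, and
for the sphere in degree five. Our first result shows that, in every degree, a
single binary array is within total variation $O_k(1/n)$ of an exact spherical
formula of asymptotically the same size. Put
\begin{equation}\label{eq:notation}
 q=2^{\lceil\log_2n\rceil}<2n,\qquad c_{n,k}=n(n+2)\cdots(n+2k-2).
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $n\ge11k^6$. There is an antipodal formula of degree $2k+1$ on
$\Sph$ of the form
\[
 \mu=\frac{n^k}{c_{n,k}}\,\mu_0+\mu_1,
\]
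where $\mu_0$ is the uniform probability measure on at most $2q^k$ points of
$\{\pm n^{-1/2}\}^n$, the measure $\mu_1$ has at most $8kq^k/n$ atoms, and
\[
 \norm{\mu_1}\le\frac{19k^6}{n}.
\]
In particular, for fixed $k$, one has $N_{2k+1}(n;\nu)\asymp_k n^k$ for all
$\nu\ge19k^6/n$.
\end{theorem}

The construction is explicit. The second result makes the negative mass as
small as desired.

\begin{theorem}\label{thm:tradeoff}
For every $k\ge1$ there is a constant $C_k$ such that
\begin{equation}\label{eq:tradeoff}
 \frac{n^k}{k!}\le N_{2k+1}(n;\nu)\le\frac{C_kn^k}{\nu}
 \qquad(n\ge2,\ 0<\nu\le1).
\end{equation}
\end{theorem}

Thus a negative mass of $n^{-A}$ costs at most $A$ in the exponent,
independently of the degree. Corollary~\ref{cor:approx} gives corresponding
upper and lower bounds for positive formulas with a small error.

Call $(x_1^2,\ldots,x_n^2)$ the \emph{pattern} of a point $x\in\Sph$. Both
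constructions put nearly all the weight on a few patterns, with a full array of
signs over each. The third result shows that, for small $\nu$, the factor
$1/\nu$ in \eqref{eq:tradeoff} cannot be avoided in this way. Write $\mu^+$ for
the positive part of $\mu$.

\begin{theorem}\label{thm:patterns}
For every $k\ge8$ there is $c_k>0$ such that the following holds for all
sufficiently large $n$. Let $\mu$ be a formula of degree $2k$ with
$\nu=\nu(\mu)\le c_kn^{-6}$. If the nodes belonging to $M$ patterns have
$\mu^+$-mass at least $1/2$, then
\[
 M\ge\frac{c_k}{\nu+n^{-\lfloor k/2\rfloor}}.
\]
\end{theorem}

These theorems fall short of the problem for positive weights. They do not
determine the order of $N_{2k+1}(n;0)$, and they do not settle the conjecture
of Cheng and Yu. They determine the order when a vanishing negative mass is
allowed.

The proofs use the standard passage from Gaussian to spherical moments, the
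thinning by arrays of~\cite{Victoir,Kuperberg}, and a tensor expansion
truncated by degree as in~\cite{Smolyak}. The point specific to this paper is
the choice of the center and scale of that expansion. We expand around the
uniform measure on the vertices of the cube, and realize the one-dimensional
corrections at distance of order $\sqrt{n/k}$. At this scale their weights are
small enough to be summed over all coordinates, while radial projection changes
each of them by only a bounded factor.

Section~\ref{sec:prelim} contains the standard tools.
Sections~\ref{sec:main}, \ref{sec:tradeoff}, and~\ref{sec:patterns} prove the
three theorems in order. Constants $C_k,c_k>0$ depend only on $k$ and may
change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian moments and radial projection}
Fix $k\ge1$. Let $\gamma$ be the standard Gaussian measure on $\R$, and put
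$\beta=\frac12(\delta_1+\delta_{-1})$. For signed measures on the same
Euclidean space, write $\tau\equiv\tau'$ if they agree on all polynomials of
degree at most $2k$. Checking monomials shows that this relation is preserved
by tensor products. A measure is \emph{symmetric} if it is invariant under
$y\mapsto-y$.

For a finitely supported signed measure $\tau$ on $\R^n$, define
\begin{equation}\label{eq:radial}
 \Rad\tau=\frac1{c_{n,k}}\sum_{y\ne0}\tau(\{y\})\,|y|^{2k}\,\delta_{y/|y|}.
\end{equation}
The map $\Rad$ is linear, preserves positivity and symmetry, and does not
increase the number of atoms.

\begin{lemma}\label{lem:radial}
If $\tau$ is finitely supported and symmetric, and
$\tau\equiv\gamma^{\otimes n}$, then $\Rad\tau$ is an antipodal formula of
degree $2k+1$.
\end{lemma}
\begin{proof}
The Gaussian mean of $|y|^{2k}$ is $c_{n,k}$. For a form $f$ of degree $2k$,
polar coordinates therefore give
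\begin{equation}\label{eq:polar}
 \int f\dd\sigma=\frac1{c_{n,k}}\int f\dd\gamma^{\otimes n},
\end{equation}
and the right side equals $\int f\dd\Rad\tau$. A form of lower even degree can
be multiplied by a power of $|x|^2$ without changing it on the sphere. Odd
forms integrate to zero under both measures.
\end{proof}

\subsection{Binary orthogonal arrays}
We use the duals of the extended BCH codes; see~\cite{HSS}.

\begin{lemma}\label{lem:array}
For every integer $r\ge0$ there is a subgroup $B_r$ of $\{\pm1\}^n$, containing
$(-1,\ldots,-1)$, with $|B_r|\le2q^r$. Its uniform probability measure
$\beta_r$ agrees with $\beta^{\otimes n}$ on all polynomials of degree at most
$2r+1$.
\end{lemma}
\begin{proof}
Choose distinct $a_1,\ldots,a_n\in\F_q$, and let $\tr$ be the trace to $\F_2$.
Let $B_r$ consist of the vectors with coordinates
\[
 y_i=(-1)^{b_0+\tr(b_1a_i+b_2a_i^3+\cdots+b_ra_i^{2r-1})},
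 \qquad b_0\in\F_2,\quad b_1,\ldots,b_r\in\F_q.
\]
Suppose that the character $\prod_{i\in I}y_i$ is trivial on $B_r$. Then $|I|$
is even and $\sum_{i\in I}a_i^l=0$ for odd $l\le2r-1$. Squaring shows that
these power sums vanish for all $0\le l\le2r$. If $1\le|I|\le2r+1$, this
contradicts the nonvanishing of the Vandermonde determinant. Every such
character therefore has mean zero on $B_r$, as it does on $\{\pm1\}^n$.
\end{proof}

\subsection{Chebyshev coefficient functionals}
Put
\[
 \lambda=\sqrt{n/k},\qquad z_l=\lambda\cos\frac{l\pi}{2k}\quad(0\le l\le k),
 \qquad Z=\{\pm z_0,\ldots,\pm z_k\}.
\]
Since $z_k=0$, the set $Z$ has $2k+1$ points. The next lemma is the dual form
of V.~A.~Markov's coefficient inequality; see~\cite{Rivlin}.

\begin{lemma}\label{lem:eta}
There are symmetric signed measures $\eta_0,\ldots,\eta_k$ on $Z$ such that
\begin{equation}\label{eq:eta}
 \int y^{2b}\dd\eta_a=\delta_{ab}\quad(0\le a,b\le k),
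 \qquad
 \norm{\eta_a}\le\frac1{(2a)!}\left(\frac{4k^3}{n}\right)^a.
\end{equation}
\end{lemma}
\begin{proof}
Let $L_l(u)=\sum_ad_{la}u^a$ be the Lagrange polynomials for the points
$z_0^2>\cdots>z_k^2$, and set
\[
 \eta_a=\sum_{l=0}^kd_{la}\,\frac{\delta_{z_l}+\delta_{-z_l}}2.
\]
The moment identities follow from $u^b=\sum_lz_l^{2b}L_l(u)$.

The coefficient of $u^a$ in $\prod_{m\ne l}(u-z_m^2)$ is zero or has sign
$(-1)^{k-a}$. The denominator $\prod_{m\ne l}(z_l^2-z_m^2)$ has sign $(-1)^l$.
Hence
\[
 \norm{\eta_a}=\sum_l|d_{la}|=\Bigl|\sum_l(-1)^ld_{la}\Bigr|.
\]
The Chebyshev polynomial satisfies $T_{2k}(z_l/\lambda)=(-1)^l$, so the last
sum is the coefficient of $y^{2a}$ in $T_{2k}(y/\lambda)$. Its absolute value
is
\[
 \frac1{(2a)!\,\lambda^{2a}}\prod_{m=0}^{a-1}(4k^2-4m^2)
 \le\frac1{(2a)!}\left(\frac{4k^2}{\lambda^2}\right)^a.\qedhere
\]
\end{proof}

\section{Strength reduction and the uniform construction}\label{sec:main}
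A correction in several coordinates uses part of the available degree. The
remaining coordinates then need an array of smaller strength.

\begin{lemma}\label{lem:reduction}
Let $m\ge1$, let $S\subset\{1,\ldots,n\}$ have $j$ elements, and for $i\in S$
let $\kappa_i$ be a symmetric signed measure on $Z$ which annihilates the
polynomials of degree less than $2m$. Put
\[
 \Theta=\bigotimes_{i\in S}\kappa_i\otimes\bigotimes_{i\notin S}\beta.
\]
If $mj>k$, then $\Theta\equiv0$. If $mj\le k$, there is a symmetric signed
measure $\widetilde\Theta\equiv\Theta$ with at most $2(2k+1)^jq^{k-mj}$ atoms
and
\begin{equation}\label{eq:reduction}
 \norm{\Rad\widetilde\Theta}\le e^j\prod_{i\in S}\norm{\kappa_i}.
\end{equation}
\end{lemma}
\begin{proof}
The factor $\bigotimes_{i\in S}\kappa_i$ annihilates every monomial whose
degree in the variables indexed by $S$ is less than $2mj$. This proves the
first assertion.

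Suppose $mj\le k$. Define $\widetilde\Theta$ by replacing
$\bigotimes_{i\notin S}\beta$ with the marginal of $\beta_{k-mj}$ on the
coordinates outside $S$. A monomial of degree at most $2k$ is either
annihilated by the first factor, or has degree at most $2(k-mj)$ outside $S$.
Lemma~\ref{lem:array} gives $\widetilde\Theta\equiv\Theta$ and the bound on the
number of atoms.

Every atom $y$ satisfies $|y|^2\le n+j\lambda^2=n(1+j/k)$. Since
$c_{n,k}\ge n^k$, its radial factor in \eqref{eq:radial} is at most
$(1+j/k)^k\le e^j$. This proves \eqref{eq:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The measures $\gamma$ and $\beta$ have the same moments through degree three.
Define
\[
 \kappa=\sum_{a=2}^k\bigl((2a-1)!!-1\bigr)\eta_a.
\]
Then $\gamma\equiv\beta+\kappa$, and $\kappa$ annihilates the polynomials of
degree less than four. Use \eqref{eq:eta}, the identity
$(2a-1)!!/(2a)!=1/(2^aa!)$, and $2k^3\le n$. They give
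\begin{equation}\label{eq:kappa}
 \norm\kappa\le\sum_{a\ge2}\frac1{a!}\left(\frac{2k^3}n\right)^a
 \le\frac{4k^6}{n^2}.
\end{equation}

Let $\Theta_S$ be the product measure with factor $\kappa$ on $S$ and factor
$\beta$ elsewhere. Expand $(\beta+\kappa)^{\otimes n}$ and apply
Lemma~\ref{lem:reduction} with $m=2$. We obtain
\begin{equation}\label{eq:expansion}
 \gamma^{\otimes n}\equiv\beta_k+\sum_{1\le|S|\le k/2}\widetilde\Theta_S.
\end{equation}
By Lemma~\ref{lem:radial}, the radial projection of the right side is an
antipodal formula of degree $2k+1$. Its first term is $(n^k/c_{n,k})\mu_0$,
where $\mu_0$ is uniform on $n^{-1/2}B_k$. Let $\mu_1$ be the sum of the other
terms.

Since $4e<11$ and $11k^6\le n$, equations \eqref{eq:reduction}
and~\eqref{eq:kappa} give
\[
 \norm{\mu_1}\le\sum_{j\ge1}\binom nj\left(\frac{4ek^6}{n^2}\right)^j
 \le e^{11k^6/n}-1\le(e-1)\frac{11k^6}n\le\frac{19k^6}n.
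\]
Since $q\ge n$ and $(2k+1)/n\le3/11$, the number of atoms of $\mu_1$ is at most
\[
 2q^k\sum_{j\ge1}\binom nj\left(\frac{2k+1}{q^2}\right)^j
 \le2q^k\bigl(e^{(2k+1)/n}-1\bigr)
 \le2q^k\cdot\frac43\cdot\frac{2k+1}{n}\le\frac{8kq^k}n.
\]
Finally $\nu(\mu)\le\norm{\mu_1}$, and \eqref{eq:fisher} supplies the matching
lower bound.
\end{proof}

\section{Random patterns and small negative mass}\label{sec:tradeoff}
We now let the absolute values of the coordinates vary, so that their average
law has the Gaussian moments. The patterns are indexed by a random linear code.
Only the words of its dual code require a correction.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The lower bound is \eqref{eq:fisher}. For the upper bound we use the theorem of
Seymour and Zaslavsky~\cite{SZ}: on a path-connected space with a probability
measure of full support, the integral of a continuous integrable map to $\R^k$
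is its average over some $L$ points, for every sufficiently large $L$. Apply it
to $\gamma$ and $y\mapsto(y^2,\ldots,y^{2k})$. It gives an integer $s$ and a
function $\rho:\F_2^s\to\R$, depending only on $k$, such that
\begin{equation}\label{eq:rho}
 2^{-s}\sum_{h\in\F_2^s}\rho(h)^{2a}=(2a-1)!!\qquad(1\le a\le k).
\end{equation}

For $\chi\in\F_2^s$, define
\[
 \kappa_\chi=2^{-s}\sum_{h\in\F_2^s}(-1)^{\chi\cdot h}
 \sum_{a=1}^k\bigl(\rho(h)^{2a}-1\bigr)\eta_a.
\]
Each $\kappa_\chi$ is symmetric, annihilates the polynomials of degree less
than two, and has $\norm{\kappa_\chi}\le C_k/n$ by \eqref{eq:eta}. Fourier
inversion and \eqref{eq:rho} give
\begin{equation}\label{eq:local}
 \frac{\delta_{\rho(h)}+\delta_{-\rho(h)}}2
 \equiv\beta+\sum_\chi(-1)^{\chi\cdot h}\kappa_\chi,
 \qquad
 \gamma\equiv\beta+\kappa_0.
\end{equation}

Let $M=2^b$, and let $H_1,\ldots,H_n:\F_2^b\to\F_2^s$ be linear maps, to be
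chosen below. Let $\tau$ be the law of
\[
 \bigl(\rho(H_1v)y_1,\ldots,\rho(H_nv)y_n\bigr),
\]
where $v\in\F_2^b$ and $y\in B_k$ are independent and uniform. This is a
symmetric probability measure with at most $2Mq^k$ atoms. For fixed $v$,
Lemma~\ref{lem:array} allows us to treat the signs $y_i$ as independent in all
moments through degree $2k$.

For $S\subset\{1,\ldots,n\}$ and $\chi=(\chi_i)_{i\in S}\in(\F_2^s)^S$, let
$\Theta_{S,\chi}$ have factor $\kappa_{\chi_i}$ at $i\in S$ and factor $\beta$
elsewhere. Take the tensor product of the first identity in \eqref{eq:local}
and average over $v$. The coefficient of $\Theta_{S,\chi}$ is one if
\begin{equation}\label{eq:dual}
 \sum_{i\in S}H_i^T\chi_i=0,
\end{equation}
and zero otherwise. The terms with $\chi=0$, including $S=\varnothing$, sum to
$(\beta+\kappa_0)^{\otimes n}\equiv\gamma^{\otimes n}$. Let $\mathcal D$ be the
set of pairs $(S,\chi)$ with $|S|\le k$ and $\chi\ne0$ which satisfy
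\eqref{eq:dual}. Lemma~\ref{lem:reduction}, with $m=1$, yields
\begin{equation}\label{eq:corrected}
 \gamma^{\otimes n}\equiv
 \tau-\sum_{(S,\chi)\in\mathcal D}\widetilde\Theta_{S,\chi}.
\end{equation}
Let $\mu$ be the radial projection of the right side. It has degree $2k+1$, and
its number of nodes is at most
\[
 2Mq^k+2\sum_{j=1}^k\binom nj2^{sj}(2k+1)^jq^{k-j}\le C_kMn^k.
\]
Since $\Rad\tau$ is positive, \eqref{eq:reduction} gives
\[
 \nu(\mu)\le\sum_{(S,\chi)\in\mathcal D}(C_k/n)^{|S|}.
\]

Choose the maps $H_i$ independently and uniformly. For $\chi\ne0$, the left
side of \eqref{eq:dual} is uniform in $\F_2^b$, so the equation holds with
probability $1/M$. The expected negative mass is therefore at most
\[
 \frac1M\sum_{j=1}^k\binom nj2^{sj}\left(\frac{C_k}n\right)^j
 \le\frac{C_k'}M,
\]
where $C_k'\ge1$ depends only on $k$. Some choice of the maps attains this
bound. Take $M$ to be the least power of two with $M\ge C_k'/\nu$.
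\end{proof}

Discarding the negative weights gives positive formulas with a small error in
the uniform norm. Let $N_t^*(n;\varepsilon)$ be the least number of atoms of a
probability measure $\omega$ on $\Sph$ such that
\[
 \Bigl|\int f\dd\omega-\int f\dd\sigma\Bigr|\le\varepsilon\max_{\Sph}|f|
 \qquad(\deg f\le t).
\]

\begin{corollary}\label{cor:approx}
For fixed $k\ge1$ and $A>1$, and all sufficiently large $n$,
\[
 \frac{n^k}{2\,k!}\le N^*_{2k+1}(n;n^{-A})\le C_kn^{k+A}.
\]
\end{corollary}
\begin{proof}
If $\mu$ is an exact formula, the probability measure
$\omega=\mu^+/(1+\nu(\mu))$ satisfies $\norm{\omega-\mu}\le2\nu(\mu)$.
Theorem~\ref{thm:tradeoff} gives the upper bound.

For the lower bound, put $D=\binom{n+k-1}k$ and suppose that $\omega$ has at
most $D/2$ atoms. The forms of degree $k$ vanishing on its support constitute a
subspace of $L^2(\sigma)$ of dimension at least $D/2$. Let $p$ be a standard
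Gaussian vector in this subspace. Then $\mathbb E\norm p_2^2\ge D/2$. The
reproducing kernel of the space of all forms of degree $k$ equals $D$ on the
diagonal, so each $p(x)$ has variance at most $D$.

Choose a net of geodesic mesh $1/(2k)$ with at most $C_k^n$ points. Bernstein's
inequality on great circles bounds $\norm p_\infty$ by twice the maximum of
$|p|$ on the net. The Gaussian union bound gives
$\mathbb E\norm p_\infty^2\le C_knD$. Comparing expectations, we find $p\ne0$
in the subspace with $\norm p_\infty^2\le C_kn\norm p_2^2$. The relative error
of $\omega$ on $p^2$ is then at least $1/(C_kn)$, which exceeds $n^{-A}$ for
large $n$.
\end{proof}

\section{Pattern weights and the obstruction to positivity}\label{sec:patterns}
Let $\mu$ have degree $2k$ and negative mass $\nu$. For every polynomial $P$ of
degree at most $2k$ which is nonnegative on the sphere, exactness gives
\begin{equation}\label{eq:test}
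 \int P\dd\mu^+\le\int P\dd\sigma+\nu\max_{\Sph}P.
\end{equation}
We apply this twice. The first test shows that most of the weight lies on
patterns far from the constant pattern. The second bounds the weight of each
such pattern.

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
For $x\in\Sph$, put
\[
 A_r(x)=\frac1n\sum_{i=1}^n|nx_i^2-1|^r,\qquad
 P=(A_2-2)^2+(A_4-60)^2.
\]
The polynomial $P$ has degree $16\le2k$, and $P\le Cn^6$ on the sphere. A
standard Gaussian variable $g$ has $\mathbb E(g^2-1)^2=2$ and
$\mathbb E(g^2-1)^4=60$. By \eqref{eq:polar}, the joint moments of
$\sqrt n\,x_1$ and $\sqrt n\,x_2$ converge to those of two independent standard
Gaussians. Expanding the squares and using permutation symmetry therefore gives
$\int P\dd\sigma\to0$. If $n$ is large and $c_k$ is small, \eqref{eq:test}
implies
\begin{equation}\label{eq:typical}
 \mu^+\{P>1\}\le\frac14.
\end{equation}

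The value of $P$ depends only on the pattern. Fix $x$ with $P(x)\le1$. Then
$A_2(x)\ge1$ and $A_4(x)\le61$. H\"older's inequality $A_2^3\le A_1^2A_4$ gives
$A_1(x)\ge1/8$. Put $s_i=\sgn(nx_i^2-1)$, let $\bar s$ be the mean of the
$s_i$, and define
\[
 Q(y)=\sum_{i=1}^n(s_i-\bar s)y_i^2.
\]
On the sphere, $Q(y)=\sum_is_i(y_i^2-1/n)$ and $|Q|\le2$. At every point with
the same pattern as $x$, we have $Q=A_1(x)\ge1/8$.

Set $l=\lfloor k/2\rfloor$. Under Gaussian measure,
$Q=\sum_i(s_i-\bar s)(y_i^2-1)$ is a sum of independent centered variables. In
the expansion of its $2l$th moment, a nonzero term involves at most $l$
distinct indices. That moment is therefore at most $C_kn^l$. Polar coordinates
in degree $4l$ give
\[
 \int Q^{2l}\dd\sigma\le\frac{C_kn^l}{c_{n,2l}}\le C_kn^{-l}.
\]
Since $4l\le2k$, we may apply \eqref{eq:test} to $Q^{2l}$. The pattern of $x$
has $\mu^+$-mass at most $C_k(n^{-l}+\nu)$.

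By \eqref{eq:typical}, those of the $M$ given patterns on which $P\le1$ have
total mass at least $1/4$. Thus $1/4\le MC_k(n^{-l}+\nu)$.
\end{proof}

A pattern with $P\le1$ has $A_2\le3$, so by Cauchy--Schwarz it has at least
$n/4$ nonzero coordinates. An array of strength $2k$ on their signs has at least
$\binom{\lceil n/4\rceil}k$ distinct rows, because the products of $k$ distinct
signs are orthonormal on it. Consequently, under the hypotheses of
Theorem~\ref{thm:patterns}, a formula which places such an array over each of
the $M$ patterns has
\[
 N\ge c_kn^k\min\bigl\{1/\nu,\ n^{\lfloor k/2\rfloor}\bigr\}.
\]
Within this class, Theorem~\ref{thm:tradeoff} has the best possible order for
$n^{-\lfloor k/2\rfloor}\le\nu\le c_kn^{-6}$. A positive formula of Fisher
order would have to spread its weight over many patterns, with cancellation
between the sign errors of different patterns. This leaves the following
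question.

\begin{problem}
Is $N_{2k+1}(n;0)=O_k(n^k)$ for every $k$? Is it at least true that
$N_{2k+1}(n;n^{-A})=O_{k,A}(n^k)$ for every $k$ and $A$?
\end{problem}

\end{document}
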